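# Density estimation and regression on $\mathbb S^d$ from two measurements with an unknown error distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a random point on the hypersphere $\mathbb S^d$, $d\ge2$, that is measured twice, each time after an independent random rotation. The distribution of the rotations is unknown and need not be isotropic, symmetric or parametric. We prove a spherical counterpart of Kotlarski's identification theorem for smooth regression functions and smooth positive densities. On $\mathbb S^2$, the regression function is always identified up to an orthogonal change of coordinates. So is the density, except possibly when it is antipodally symmetric and the regression function is constant. In higher dimensions both are identified generically. For an open dense set of sufficiently smooth models, we construct estimators that are asymptotically equivalent to those using the true error distribution, and they attain the known-error rates in all three standard smoothness scenarios. For ordinary-smooth errors we also obtain confidence intervals, and we show that our smoothness requirement is necessary up to an additive constant depending only on $d$.

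## 1. Introduction

Correcting for measurement error requires the distribution of the error, which is seldom available. The usual remedy is to measure twice. To see why this helps, suppose that $X$ is real-valued and that we observe $Z_1=X+U_1$ and $Z_2=X+U_2$. The difference $Z_1-Z_2$ is free of $X$ and reveals the modulus of the characteristic function of the error. Kotlarski [16] showed that the joint law of $(Z_1,Z_2)$ determines the law of $X$ up to a shift when the characteristic functions do not vanish, and [18] extended this to Abelian groups. Estimators based on replicates were developed in [17], [20], [6] and [5]. For symmetric errors, Delaigle, Hall and Meister [7] proved that replicates can replace knowledge of the error distribution at no first-order cost.

On $\mathbb S^d=\{x\in\mathbb R^{d+1}:\|x\|=1\}$, a measurement has the form $Z=UX$ with a random rotation $U\in SO(d+1)$. Density estimation on $\mathbb S^2$ was studied in [9] and [15]. Jeon and Van Keilegom [13] developed density and regression estimators on $\mathbb S^d$, with rates of convergence and confidence intervals. These works take the law of $U$ as known. In [8] and [22] it is unknown, but its Fourier matrices are observed directly with noise. Unknown errors are also treated in [12], for predictors in a Lie group, which $\mathbb S^2$ is not.

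It is not clear at first that replicates help on a sphere. Two points do not determine a rotation, so there is no analogue of $Z_1-Z_2$. Moreover, the error acts on the spherical harmonics of each degree through a full unknown matrix, and these matrices cannot be cancelled in the way characteristic functions can. The general theorem of Hu and Schennach [11] does not apply either. It needs a third variable whose conditional law distinguishes all values of $X$. Density estimation offers no third variable, and a response $Y=m(X)+\epsilon$ with independent noise does not qualify, because $m:\mathbb S^d\to\mathbb R$ is not injective.

In this paper we show that two measurements are nevertheless enough. The starting point is that rotations commute with $x\mapsto-x$. Hence $(-Z_1,-Z_2)$ is a second data set, with the same errors and the reflected density. Comparing the two data sets isolates the operator of multiplication by $f(-x)/f(x)$, where $f$ is the density of $X$, up to an unknown change of basis that commutes with the Laplacian. Commutators with the Laplacian then produce enough multiplication operators to recover the geometry. A quantitative version of this argument gives the rates and both types of confidence intervals of [13] without knowledge of the error law. We know of no earlier identification or consistency result for this model.

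Several ingredients have precedents. Quotients of observable operators are the basic device of [11]. Comparing second moments under two orientation distributions is used for cryo-electron microscopy in [14], and [4] treats a related band-limited orbit recovery problem. One step of our proof is the familiar fact that a weighted composition operator commuting with the Laplacian comes from an isometry; see [2]. Another recovers curvature from focal points, as in the theory of Riemannian foliations [1]. The genericity argument follows Takens [21].

Section 2 contains the identification theorem and the estimators. Section 3 gives the rates of convergence, and Section 4 the confidence intervals. The proofs are in the Supplementary Material.

## 2. Preliminaries and methodology

### 2.1 Preliminaries

Throughout, $d\ge2$ and $\nu$ is the uniform probability measure on $\mathbb S^d$. We write $\|\cdot\|$ for the norm of $L^2(\nu)$ and for the operator norm, and $c$ for a generic positive constant. We refer to [3] for the following facts.

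Let $\mathcal H_l$ be the space of real spherical harmonics of degree $l$. Its dimension is $N_l\asymp(1+l)^{d-1}$. The projection $\Pi_l$ onto $\mathcal H_l$ has a kernel with $\Pi_l(x,x)=N_l$, so $\|h\|_\infty\le N_l^{1/2}\|h\|$ on $\mathcal H_l$. The Laplace–Beltrami operator $\Delta$ acts on $\mathcal H_l$ as $-l(l+d-1)$, and the antipodal operator $Pu(x)=u(-x)$ acts as $(-1)^l$.

We call an operator $S$ *graded* if it maps each $\mathcal H_l$ into itself, and we then write $S_l$ for its restriction. Graded operators commute with $\Delta$ and $P$. For a general operator we write $S_{ll'}=\Pi_lS\Pi_{l'}$.

Let $M_u$ denote multiplication by $u$. The block $(M_u)_{ll'}$ depends only on the $\Pi_ju$ with $|l-l'|\le j\le l+l'$. By Jackson's theorem [19], a function $u\in C^t(\mathbb S^d)$ is uniformly within $c\|u\|_{C^t}(1+j)^{-t}$ of a polynomial of degree at most $j$. Therefore
$$\|(M_u)_{ll'}\|\le c\|u\|_{C^t}(1+|l-l'|)^{-t},\qquad \Big\|\sum_{j\ge l}\Pi_ju\Big\|\le c\|u\|_{C^t}(1+l)^{-t}.\tag{2.1}$$

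We observe $n$ independent copies $(Y_i,Z_{i1},Z_{i2})$ of $(Y,Z_1,Z_2)$, where
$$Z_1=U_1X,\qquad Z_2=U_2X,\qquad \mathrm E(Y\mid X)=m(X),\qquad \mathrm E Y^2<\infty .$$
Here $X$ has density $f$ with respect to $\nu$. The errors $U_1,U_2$ are independent copies of $U\in SO(d+1)$, independent of $(X,Y)$. If there is no response, we set $Y=0$.

The *error operator* $Ah(x)=\mathrm E\,h(Ux)$ is graded, with $\|A\|\le1$ and $A1=1$. The block $A_l$ is the rotational Fourier transform of [13] in coordinate-free form. As in [13], we assume throughout that every $A_l$ is invertible. Conditioning on $X$ gives, for $j=0,1$,
$$\mathrm E\{Y^jh(Z_1)k(Z_2)\}=\langle h,J^jk\rangle,\qquad J^0=A^*M_fA,\quad J^1=A^*M_{mf}A.\tag{2.2}$$

The blocks $A_l$ obey no algebraic constraint. Indeed, let $\pi_l(R)h=h\circ R^{-1}$ on $\mathcal H_l$, and take any real blocks with $\sum_{l\ge1}N_l^2\|A_l\|\le1/2$. By Schur orthogonality,
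$$R\mapsto1+\sum_{l\ge1}N_l\operatorname{tr}\{A_l\pi_l(R)\}\tag{2.3}$$
is a density on $SO(d+1)$, bounded below by $1/2$, whose error operator has these blocks.

### 2.2 Identification

Replacing $(X,U)$ by $(R^{-1}X,UR)$ for a fixed rotation $R$ leaves the data unchanged. This corresponds to the shift in Kotlarski's theorem, so identification can only hold up to a choice of coordinates.

Put $\rho(x)=f(-x)/f(x)$. Let $\mathcal G$ be the smallest set of functions that contains $\rho$ and $m$ and that, together with $a$ and $b$, contains $Pa$, $\nabla a\cdot\nabla b$ and $\nabla\log f\cdot\nabla a$. For general $d$ we use the following condition.

- **(R)** At some point of $\mathbb S^d$, the gradients of the members of $\mathcal G$ span the tangent space.

**Theorem 1.** *Let $(f,m,U)$ and $(\tilde f,\tilde m,\tilde U)$ be two models with $f,\tilde f,m,\tilde m\in C^\infty(\mathbb S^d)$ and $f,\tilde f>0$. Suppose that they give the same law to $(Y,Z_1,Z_2)$.*

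*(a) Let $d=2$. If $f\ne Pf$ or $m$ is not constant, then there is an orthogonal matrix $R$ such that*
$$\tilde f=f\circ R\quad\text{and}\quad\tilde m=m\circ R.\tag{2.4}$$
*If $m$ is constant, then $\tilde m=m$.*

*(b) For every $d\ge2$, condition (R) implies (2.4). If, in addition, the identity is the only orthogonal matrix preserving both $f$ and $m$, then $\tilde Ux$ and $URx$ have the same law for every $x\in\mathbb S^d$.*

Part (a) involves no genericity assumption. It covers, for example, all von Mises–Fisher and Kent densities with positive concentration. We do not settle the case of an antipodally symmetric density with a constant regression function. Condition (R) is generic by Proposition 1 below.

**Remark 1.** Some assumption on the law of $X$ is needed. Take points $b,\tilde b\ne\pm a$. For $l\ge1$, the ratios $\Pi_l(a,b)/N_l$ and $\Pi_l(a,\tilde b)/N_l$ stay away from $\pm1$. Hence there is a bounded invertible graded $C$ with $Ch(a)=h(a)$ and $Ch(\tilde b)=h(b)$ for all polynomials $h$. Let $A_l=\varepsilon e^{-l}\mathrm{Id}$ for $l\ge1$, with $\varepsilon$ small. By (2.3), both $A$ and $CA$ are error operators. With these errors, the uniform laws on $\{a,b\}$ and $\{a,\tilde b\}$ give the same data, for any number of replicates.

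### 2.3 Methodology

We first estimate $A$ by matching the moments (2.2). Fix an integer $s$ and a constant $Q\ge1$. Let $\Theta$ be the set of triples $\theta=(\tilde f,\tilde m,\tilde A)$ such that

- $\tilde f$ is a density, $\tilde f\ge1/Q$, $\|\tilde f\|_{C^s}\le Q$ and $\|\tilde m\|_{C^s}\le Q$;
- $\tilde A$ is graded, $\|\tilde A\|\le1$, $\tilde A1=1$, and $\tilde A_1$ is self-adjoint and nonnegative definite.

Let $J(\theta)=(J^0(\theta),J^1(\theta))$ be given by (2.2), and define $\hat J$ by
$$\langle h,\hat J^jk\rangle=n^{-1}\sum_{i=1}^nY_i^jh(Z_{i1})k(Z_{i2}).$$
We measure discrepancies by the weighted Hilbert–Schmidt norm
$$\|J\|_*^2=\sum_{j=0}^1\sum_{l,l'\ge0}\{(1+l)(1+l')\}^{-(d+1)}\|J^j_{ll'}\|_{\rm HS}^2 .$$
Let $\hat\theta$ minimize $\|J(\theta)-\hat J\|_*$ over $\Theta$ to within $n^{-1/2}$. It can be chosen measurably from a countable subset of $\Theta$. Let $\hat A$ be its third component. This step uses no information on the smoothness of the error. It is a nonconvex problem, and we do not study its computation.

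For an integer $T=T_n$, we then define
$$\hat K(x,z)=\sum_{l\le T}\{\hat A_l^{-1}\Pi_l(x,\cdot)\}(z),$$
using a pseudo-inverse if $\hat A_l$ is singular. Our estimators are
$$\hat f(x)=\frac1n\sum_{i=1}^n\hat K(x,Z_{i1}),\qquad \hat m(x)=\frac1{n\hat f(x)}\sum_{i=1}^n\hat K(x,Z_{i1})Y_i .$$
We write $K$, $\hat f^\circ$ and $\hat m^\circ$ for the same objects computed with the true $A$. Apart from the normalization of $\nu$, these are the kernel and the estimators of [13].

## 3. Asymptotic properties

### 3.1 Conditions on the model and the error distribution

Rates require a global version of (R). For $u\in C^{2d+1}(\mathbb S^d)$, let $u_e=(u+Pu)/2$ and $u_o=(u-Pu)/2$, and put $D_u=\nabla u_e\cdot\nabla$. We call $u$ *separating* if
$$\Psi_u=(u_o,D_uu_o,\dots,D_u^{2d}u_o):\mathbb S^d\to\mathbb R^{2d+1}$$
is an embedding.

**Proposition 1.** *For every integer $s\ge2d+1$, the separating functions form an open dense subset of $C^s(\mathbb S^d)$.*

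For smooth $f$ and $m$, the chain rule shows that (R) holds if $\log f$ or $m$ is separating. We make the following assumptions.

- **(A1)** $f\ge1/Q$, $\|f\|_{C^s}\le Q$ and $\|m\|_{C^s}\le Q$.
- **(A2)** The matrix $\mathrm E(U)$ is symmetric and positive definite.
- **(A3)** At least one of $\log f$ and $m$ is separating.

Condition (A2) fixes the coordinates. If $\det\mathrm E(U)>0$, then by polar decomposition exactly one of the equivalent models $(R^{-1}X,UR)$, $R\in SO(d+1)$, satisfies it. Under (A1) and (A2), the true triple lies in $\Theta$. Condition (A3) is generic, but it excludes models in which $f$ and $m$ share an exact symmetry.

We use the three scenarios of [13], each paired with a smoothness requirement and a truncation level.

- **(S1)** (Ordinary-smooth, $\beta\ge0$.) $\|A_l^{-1}\|\le c_1(1+l)^\beta$, $\ s\ge\beta+6d+4$ and $T\asymp n^{1/(2s+2\beta+d)}$.
- **(S2)** (Super-smooth, $\beta,\gamma>0$.) $\|A_l^{-1}\|\le c_1\exp(\gamma l^\beta)$, $\ s\ge13(d+1)$ and $T=\lfloor c_0(\log n)^{1/\beta}\rfloor$.
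- **(S3)** (Log-super-smooth, $\beta,\gamma>0$.) $\|A_l^{-1}\|\le c_1\exp\{\gamma l^\beta\log(1+l)\}$, $\ s\ge13(d+1)$ and $T=\lfloor c_0(\log n/\log\log n)^{1/\beta}\rfloor$.

Here $c_0>0$ is sufficiently small, depending on $d,s,\beta$ and $\gamma$. For example, a Brownian motion on $SO(d+1)$ with an arbitrary covariance satisfies the error bound of (S2) with $\beta=2$ at a fixed time. At an independent exponential time it satisfies that of (S1) with $\beta=2$.

### 3.2 Rates of convergence

For ordinary-smooth errors, every Fourier matrix of the error is estimated at the parametric rate, with a loss that is only polynomial in the degree.

**Theorem 2.** *Under (A1)–(A3) and (S1),*
$$\sup_{l\ge0}\,(1+l)^{-(2\beta+4d+5)}\|\hat A_lA_l^{-1}-\mathrm{Id}\|=O_p(n^{-1/2}).$$

The next theorem shows that estimating the error distribution has no first-order effect.

**Theorem 3.** *Assume (A1)–(A3) and one of (S1)–(S3). Then*
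$$\|\hat f-\hat f^\circ\|_\infty+\|\hat m-\hat m^\circ\|_\infty=o_p(T^{-s})$$
*and*
$$\|\hat f-f\|^2+\|\hat m-m\|^2=\begin{cases}O_p\big(n^{-2s/(2s+2\beta+d)}\big)&\text{under (S1)},\\ O_p\big((\log n)^{-2s/\beta}\big)&\text{under (S2)},\\ O_p\big((\log n/\log\log n)^{-2s/\beta}\big)&\text{under (S3)}.\end{cases}$$

With $s=2k$, these are the rates obtained in Corollary 1 of [13] for a known error distribution. They hold locally uniformly in the model; see Remark S.1. We have not optimized the constants $6d+4$ and $13(d+1)$. However, the term $\beta$ in the requirement on $s$ cannot be removed. A similar phenomenon on the line is noted in [7].

**Proposition 2.** *Let $2d+2\le s\le\beta-2d$. There are $\tau<2s/(2s+2\beta+d)$ and two sequences of models with $Y=0$ that have the following properties.*

*(a) They satisfy (A1)–(A3) and $\|A_l^{-1}\|\le c_1(1+l)^\beta$ with fixed $Q$ and $c_1$. Their densities converge in $C^{2d+1}$ to a common limit whose logarithm is separating.*

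*(b) For all large $n$, every estimator $\check f$ satisfies $\Pr(\|\check f-f\|^2\ge cn^{-\tau})\ge c$ in one of the two $n$th models.*

Thus, for large $\beta$, the smoothness needed to attain the known-error rate is $\beta+O(d)$.

## 4. Asymptotic confidence intervals

Fix $x\in\mathbb S^d$. For the density, put $F_i(\vartheta)=\hat K(x,Z_{i1})-\vartheta$ and
$$\vartheta_0=f(x),\qquad\hat\vartheta=\hat f(x),\qquad\hat\sigma^2=n^{-1}\sum_iF_i(\hat\vartheta)^2 .$$
For the regression function, put $F_i(\vartheta)=\hat K(x,Z_{i1})(Y_i-\vartheta)$ and
$$\vartheta_0=m(x),\qquad\hat\vartheta=\hat m(x),\qquad\hat\sigma^2=\hat f(x)^{-2}n^{-1}\sum_iF_i(\hat\vartheta)^2 .$$
In both cases the empirical likelihood ratio is
$$\mathrm{EL}(\vartheta)=\max\Big\{\prod_inp_i:\ p_i>0,\ \sum_ip_i=1,\ \sum_ip_iF_i(\vartheta)=0\Big\},$$
with $\max\emptyset=0$. We need three more conditions.

- **(B1)** $\|A_l\|\le c_2(1+l)^{-\beta}$ for all $l$.
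- **(B2)** $\sum_{l>T}\Pi_lf(x)$ and $\sum_{l>T}\Pi_l(mf)(x)$ are $o(T^{-s})$.
- **(B3)** (For regression only.) $\mathrm E(|Y|^{2+\varsigma}\mid X)$ is bounded for some $\varsigma>0$, and $\mathrm{Var}(Y\mid X)$ is bounded away from zero.

Condition (B2) makes the bias negligible. By (2.1), it holds if $f,m\in C^{s+d}$.

**Theorem 4.** *Under (A1)–(A3), (S1) and (B1)–(B3), in both cases,*
$$\sqrt n\,(\hat\vartheta-\vartheta_0)/\hat\sigma\xrightarrow{d}N(0,1)\qquad\text{and}\qquad-2\log\mathrm{EL}(\vartheta_0)\xrightarrow{d}\chi^2(1).$$

Hence $\hat\vartheta\pm z_{\alpha/2}\hat\sigma/\sqrt n$ and $\{\vartheta:-2\log\mathrm{EL}(\vartheta)\le\chi^2_\alpha(1)\}$ have asymptotic coverage $1-\alpha$, where $z_{\alpha/2}$ and $\chi^2_\alpha(1)$ are upper quantiles.

In [13], the variance lower bound behind such intervals was verified only for $d\le2$, the obstacle being the imaginary part of the kernel. The coordinate-free formula shows that $K$ is real, so (B1) gives this bound in every dimension.

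## Supplementary Material

We write $\Gamma(a,b)=\nabla a\cdot\nabla b$, $g=\log f$, $C^{-*}=(C^*)^{-1}$ and $V=M_{1/f}[\Delta,M_f]$. Objects of a second model carry a tilde. We use the identities
$$M_\rho=M_{1/f}PM_fP,\qquad[V,M_a]=2M_{\Gamma(g,a)},\qquad[[\Delta,M_a],M_b]=2M_{\Gamma(a,b)}.\tag{S.1}$$

### S.1 Proof of Theorem 1

**Step 1: an algebra of functions.** Let $C=\tilde AA^{-1}$ on polynomials. It is graded, and $C1=1$. By (2.2), $\langle Ch,\tilde f\,Ch\rangle=\langle h,fh\rangle$, so $\|Ch\|\asymp\|h\|$. Hence $C$ extends to an isomorphism of $L^2$, of every Sobolev space, and of $C^\infty$. Again by (2.2),
$$M_{\tilde f}C=C^{-*}M_f,\qquad M_{\tilde m\tilde f}C=C^{-*}M_{mf}.$$
Write $S\sim\tilde S$ if $CS=\tilde SC$ on $C^\infty$. Since $C$ and $C^{-*}$ commute with $P$ and $\Delta$, the last display gives
$$M_m\sim M_{\tilde m},\qquad M_\rho\sim M_{\tilde\rho},\qquad V\sim\tilde V.$$
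In particular, $\tilde m=m$ if $m$ is constant.

Let $\mathcal A$ be the set of real smooth $a$ such that $M_a\sim M_{\tilde a}$ for some smooth $\tilde a$. Necessarily $\tilde a=Ca$. Then $\mathcal A$ is an algebra containing $\rho$ and $m$. By polynomial approximation, it contains every smooth function of finitely many of its members. By (S.1), it is closed under $P$, $\Gamma$ and $\Gamma(g,\cdot)$. The map $a\mapsto\tilde a$ respects all these operations, with $g$ replaced by $\tilde g$. Thus $\mathcal G\subset\mathcal A$.

For members $a_1,\dots,a_k$ of $\mathcal A$, the maps $(a_1,\dots,a_k)$ and $(\tilde a_1,\dots,\tilde a_k)$ have the same range. Indeed, $y$ lies outside the range exactly when multiplication by $\sum_i(a_i-y_i)^2$ is invertible on $L^2$.

**Step 2: the case of full rank.** Suppose that $a_1,\dots,a_d\in\mathcal A$ have independent gradients at some point, as they do under (R). The common range of $F=(a_1,\dots,a_d)$ and $\tilde F$ has interior points. By Sard's theorem, it contains a value that is regular for both maps. Hence there is an open ball $O\subset\mathbb S^d$ such that, for $x\in O$, the value $\tilde F(x)$ is regular for $F$ and
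$$F^{-1}(\tilde F(x))=\{\psi_1(x),\dots,\psi_k(x)\}.$$
Here the $\psi_j$ are diffeomorphisms of $O$ onto sets with disjoint closures.

Fix $x\in O$. If a smooth $u$ vanishes at all the $\psi_j(x)$, then Hadamard's lemma and a partition of unity give $u=\sum_i\{a_i-\tilde a_i(x)\}u_i$ with smooth $u_i$. It follows that $Cu(x)=0$. Therefore
$$Cu=\sum_jc_j\cdot(u\circ\psi_j)\quad\text{on }O.$$
Taking $u$ equal to one on $\psi_j(O)$ and zero on the other images shows that $c_j$ is smooth. After shrinking $O$ and dropping zero terms, no $c_j$ vanishes anywhere on $O$.

For $u$ supported in $\psi_j(O)$, the relation $\Delta C=C\Delta$ reads
$$\Delta\{c_j\cdot(u\circ\psi_j)\}=c_j\cdot(\Delta u)\circ\psi_j .$$
The second-order terms show that $\psi_j$ is an isometry, hence the restriction of an orthogonal matrix $R_j$. The first-order terms then show that $c_j$ is constant. If $u$ is a polynomial, so are $Cu$ and $\sum_jc_j\,u\circ R_j$. They agree on $O$, hence everywhere. By continuity, $Cu=\sum_jc_j\,u\circ R_j$ for all $u$.

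Let $S\sim\tilde S$ be differential operators. The points $R_jx$ are distinct for $x$ in a dense open set. Testing with $u$ supported near one of them gives $(Su)\circ R_j=\tilde S(u\circ R_j)$ for each $j$. With $S=M_m$ we get $\tilde m=m\circ R_j$. With $S=V=2\nabla g\cdot\nabla+M_{\Delta f/f}$ we get $\nabla\tilde g=\nabla(g\circ R_j)$. Since both densities integrate to one, $\tilde f=f\circ R_j$.

If $(f,m)$ has no nontrivial symmetry, there is only one $R_j=R$, and its coefficient is $C1=1$. Then $\tilde Ah=(Ah)\circ R$ for all polynomials $h$. This proves (b).

**Step 3: an identity along normal great circles.** It remains to prove (a) when Step 2 does not apply. So let $d=2$, let $a\in\mathcal A$ be nonconstant, and suppose that all members of $\mathcal A$ have parallel gradients everywhere. The same is true after passing to tildes, because the Gram determinants are built from $\Gamma$.

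Choose a common regular value $y_0$ in the range of $a$ and $\tilde a$. The set $\Sigma=\{a=y_0\}$ is a finite union of smooth closed curves. Near $\Sigma$, put $\mathbf n=\nabla a/|\nabla a|$. Since $\nabla_{\nabla a}\nabla a=\frac12\nabla\Gamma(a,a)$ is parallel to $\nabla a$, the integral curves of $\mathbf n$ are arcs of the great circles
$$\gamma_r(p)=p\cos r+\mathbf n(p)\sin r,\qquad p\in\Sigma.$$
Let $\kappa=\operatorname{div}\mathbf n$ on $\Sigma$. The map $(r,p)\mapsto\gamma_r(p)$ has Jacobian $\cos r+\kappa(p)\sin r$, whose zeros in $r$ are all real. Let
$$\sigma_r=(\cos r+\kappa\sin r)^{1/2},\qquad\sigma_0=1,$$
be the branch that is continuous for $\operatorname{Im}r\ge0$. It is holomorphic in the open half-plane and near $r=0$.

We have $\phi(\tilde a)Cu=C(\phi(a)u)$. Letting $\phi^2$ approach the point mass at $y_0$, the coarea formula gives
$$\int_{\tilde\Sigma}\frac{(Cu)^2}{|\nabla\tilde a|}\le\|C\|^2\int_\Sigma\frac{u^2}{|\nabla a|}.$$
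Hence $B(u|_\Sigma)=(Cu)|_{\tilde\Sigma}$ defines a bounded real operator $B:L^2(\Sigma)\to L^2(\tilde\Sigma)$, which we extend complex-linearly. We claim that
$$B(\sigma_r\cdot u\circ\gamma_r)=\tilde\sigma_r\cdot(Cu)\circ\tilde\gamma_r\qquad\text{for all }r\in\mathbb R,\ u\in C^\infty.\tag{S.2}$$

To prove this, choose a smooth function $\lambda$ of $\Gamma(a,a)$ such that $\lambda=|\nabla a|^{-1}$ near $\Sigma$ and $\tilde\lambda=|\nabla\tilde a|^{-1}$ near $\tilde\Sigma$. The operator
$$G=\tfrac14\big(M_\lambda[\Delta,M_a]+[\Delta,M_a]M_\lambda\big)$$
satisfies $G\sim\tilde G$ and equals $\mathbf n\cdot\nabla+\frac12\operatorname{div}\mathbf n$ near $\Sigma$. Thus $\partial_r(\sigma_r\cdot u\circ\gamma_r)=\sigma_r\cdot(Gu)\circ\gamma_r$ for small $r$. The $k$th derivatives at $r=0$ of the two sides of (S.2) are $B((G^ku)|_\Sigma)$ and $(\tilde G^kCu)|_{\tilde\Sigma}$, and these are equal.

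If $u$ is a polynomial, then so is $Cu$. Both sides of (S.2) are then holomorphic near $0$ and in the upper half-plane, and continuous up to the real axis. This proves (S.2) for polynomials. It extends to smooth $u$ because the harmonic expansions of $u$ and $Cu$ converge uniformly.

**Step 4: a density property.** We show that, for almost every $r$, the functions $\sigma_r\cdot u\circ\gamma_r$ span a dense subspace of $L^2(\Sigma)$.

The map $\gamma:(r,p)\mapsto\gamma_r(p)$ is a local diffeomorphism off a null set. Cover the regular set by countably many patches with local inverses $(r_i,p_i)$. Then $\nabla r_i$ is the velocity of the corresponding great circle. If $r_i(x)=r_j(x)$ and $p_i(x)\ne p_j(x)$, the two velocities at $x$ differ, since otherwise the starting points would agree. Such points $x$ are regular zeros of $r_i-r_j$, so they form a null set. The critical values of $\gamma$ also form a null set, and preimages of null sets under $\gamma$ are null.

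By Fubini's theorem, for almost every $r$ there is a subset of $\Sigma$ of full measure on which $\gamma_r$ is injective and $\sigma_r\ne0$. Suppose that $v$ is orthogonal to all $\sigma_r\cdot u\circ\gamma_r$. Then the image of the measure $\bar v\sigma_r\,dp$ under $\gamma_r$ is zero, and injectivity gives $v=0$.

**Step 5: rotational symmetry.** Say that a bounded function $v$ on $\Sigma$ is *matched* with $\tilde v$ if $BM_v=M_{\tilde v}B$. In that case $\tilde v=Bv$.

Apply (S.2) to $bu$ with $b\in\mathcal A$. By Step 4, $b\circ\gamma_r$ is matched with $\tilde b\circ\tilde\gamma_r$ for almost every $r$, and then for every $r$ by continuity.

Next, take real parts in (S.2) for real $u$. As $\sigma_r$ is either real or purely imaginary, Step 4 shows that $1\{\sigma_r^2>0\}$ is matched with $1\{\tilde\sigma_r^2>0\}$ for almost every $r$. For $0<r<\pi$, the first indicator is $1\{\kappa>-\cot r\}$. Integrating over the threshold shows that $\kappa$ is matched with $\tilde\kappa$.

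We now show that any smooth real matched pair $v,\tilde v$ is locally constant. Choose smooth $v^\circ,\tilde v^\circ$ on $\mathbb S^2$ with $v^\circ\circ\gamma_r=v$ and $\tilde v^\circ\circ\tilde\gamma_r=\tilde v$ for small $r$. By (S.2), $C(v^\circ u)=\tilde v^\circ Cu$ on a fixed neighborhood of $\tilde\Sigma$. Multiply by $\chi(\tilde a)$, where $\chi$ is a smooth cutoff with small support and $\chi(y_0)=1$. This shows that $\chi(a)v^\circ\in\mathcal A$, with image $\chi(\tilde a)\tilde v^\circ$. Their gradients are parallel to $\nabla a$ and $\nabla\tilde a$, so $v$ and $\tilde v$ are locally constant.

In particular, $\kappa$ is constant on each component of $\Sigma$. Then so is the unit vector
$$e=(\kappa p-\mathbf n(p))/\sqrt{1+\kappa^2},$$
and the component is a circle with axis $e$. Since every $b\circ\gamma_r$ is constant on this circle, every $b\in\mathcal A$ is invariant under the rotations about $e$. Since $a$ is not constant, all components have the same axis $\pm e$. The same statements hold for the second model.

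Put $q(x)=(e\cdot x)^2$ and $\tilde q(x)=(\tilde e\cdot x)^2$. Then
$$q\circ\gamma_r=(\kappa\cos r-\sin r)^2/(1+\kappa^2)$$
is matched with $\tilde q\circ\tilde\gamma_r$. By (S.2), $C(qu)=\tilde q\,Cu$ away from $\pm\tilde e$, hence everywhere. Thus $q\in\mathcal A$.

Fix $\tilde p\in\tilde\Sigma$. The smooth real matched functions form a unital algebra of functions on the finite set of components of $\Sigma$. The homomorphism $v\mapsto\tilde v(\tilde p)$ is therefore evaluation at some $p\in\Sigma$. Let $R$ be orthogonal with $R\tilde p=p$ and $R\tilde{\mathbf n}(\tilde p)=\mathbf n(p)$. Since $\kappa(p)=\tilde\kappa(\tilde p)$, we have $R\tilde e=\pm e$. For $b\in\mathcal A$, the functions $\tilde b$ and $b\circ R$ agree on the great circle $r\mapsto\tilde\gamma_r(\tilde p)$, which passes through $\pm\tilde e$. By rotational symmetry they agree everywhere.

Taking $b=m$ gives $\tilde m=m\circ R$. Taking $b=\Gamma(g,q)$ gives $\Gamma(\tilde g-g\circ R,\tilde q)=0$. So $\tilde g-g\circ R$ is constant along all meridians, hence constant, and $\tilde f=f\circ R$. ∎

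### S.2 Proof of Proposition 1

Embeddings are open in $C^1$, and $u\mapsto\Psi_u$ is continuous from $C^{2d+1}$ to $C^1$. This proves openness.

For density, we may assume that $u$ is smooth. Perturbing $u_e$ as a function on projective space, we may also assume that it has finitely many critical points and that its Hessian has simple eigenvalues at each of them. We show that $u+p$ is separating for almost every odd polynomial $p$ of degree at most $k$. Here $k$ is so large that these polynomials interpolate arbitrary jets of order $2d+1$ at any two points $x$ and $y\ne\pm x$. The operator $D=D_u$ does not change with $p$, and $\Psi=\Psi_{u+p}$ is odd in $x$ and affine in $p$.

Let $x$ be noncritical for $u_e$, and let $v$ be a unit tangent vector at $x$. The functionals $p\mapsto D^jp(x)$, $0\le j\le2d$, have distinct exact orders, so they are linearly independent. The same holds for $p\mapsto d(D^jp)_x(v)$. Consequently each of
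$$\Psi(x)-\Psi(y)\ \ (y\ne\pm x),\qquad\Psi(x)-\Psi(-x)=2\Psi(x),\qquad d\Psi_x(v)$$
is an affine function of $p$ onto $\mathbb R^{2d+1}$. The arguments $(x,y)$, $x$ and $(x,v)$ range over manifolds of dimension at most $2d$. By parametric transversality, for almost every $p$ none of the three maps has a zero.

It remains to consider the finitely many critical points. For almost every $p$, the function $u_o+p$ takes distinct values at them. At a critical point with Hessian $H$,
$$\nabla D^j(u_o+p)=H^j\nabla(u_o+p).$$
These vectors span the tangent space whenever $\nabla(u_o+p)$ has a nonzero component along every eigenvector of $H$. This also holds for almost every $p$. Thus $\Psi$ is an injective immersion of a compact manifold. ∎

### S.3 A stability lemma

For $\theta=(\tilde f,\tilde m,\tilde A)\in\Theta$, define
$$E^j_{ll'}=A_l^{-*}\{J^j(\theta)-J^j\}_{ll'}A_{l'}^{-1}.$$

**Lemma S.1.** *Assume (A1)–(A3), and let $0\le b<s-5d-4$ and $\eta>0$. Let $1=w_0\le w_1\le\cdots$ satisfy $w_l\le w_{l'}(1+|l-l'|)^b$ for all $l,l'$. Put $I=\{l:\eta w_l^2\le1/(2Q)\}$. Suppose that $1\in I$ and that*
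$$\|E^j_{ll'}\|\le\eta w_lw_{l'}\qquad\text{for }l,l'\in I,\ j=0,1.$$
*Let $C$ be the graded operator with $C_l=\tilde A_lA_l^{-1}$ for $l\in I$ and $C_l=\mathrm{Id}$ otherwise. Then $h_L=\max_{l\le L}\|C_l-\mathrm{Id}\|$ satisfies*
$$h_L\le c,\qquad h_L^2\le c\,\eta\,w_{2L}^2\,L^{3d+4}\,h_{2L}\qquad(L\ge2),\tag{S.3}$$
*where $c$ does not depend on $\theta$, $\eta$, $w$ or $L$.*

*Proof.* **Step 1: classes of small operators.** Let $l\in I$ and $h\in\mathcal H_l$. Then $\langle Ch,\tilde f\,Ch\rangle$ and $\langle h,fh\rangle$ differ by at most $\|h\|^2/(2Q)$. Hence $\|C\|,\|C^{-1}\|\le c$, which gives the first bound.

Put $t=s-3d-2$, so that $t>b+2d+2$. Write $S\in\mathcal O_k$ if
$$\|S_{ll'}\|\le c\,\eta\,w_lw_{l'}(1+l+l')^k\quad\text{for all }l,l'.$$
Bounded graded factors preserve $\mathcal O_k$, and $S\mapsto[\Delta,S]$ maps $\mathcal O_k$ into $\mathcal O_{k+2}$. We need two more rules, for multiplication on either side.

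- If $k\le2d+1$, a factor $M_v$ preserves $\mathcal O_k$, and multiplies the constant by at most $c\|v\|_{C^t}$.
- If $k\le2d$ and $\|v\|_{C^{t+1}}\le c$, a factor $[\Delta,M_v]$ maps $\mathcal O_k$ into $\mathcal O_{k+1}$.

For the first rule, use (2.1) and
$$w_j(1+j+l')^k\le w_l(1+l+l')^k(1+|l-j|)^{b+k}$$
in the sum $\sum_j(M_v)_{lj}S_{jl'}$. The resulting series converges because $t-b-k>1$. For the second rule, use in the same way
$$\|[\Delta,M_v]_{lj}\|\le c(1+l)(1+|l-j|)^{1-t}.$$
Multiplication on the right follows by taking adjoints.

Let $\bar E^j=C^*M_{\tilde m^j\tilde f}C-M_{m^jf}$. Its blocks equal $E^j_{ll'}$ when $l,l'\in I$. If one index, say $l'$, is not in $I$, then
$$\eta w_lw_{l'}\ge(2Q)^{-1}(1+|l-l'|)^{-b},$$
while $\|\bar E^j_{ll'}\|\le c(1+|l-l'|)^{-s}$ by (2.1). Thus $\bar E^0,\bar E^1\in\mathcal O_0$.

**Step 2: approximate intertwining.** Write $S\sim_k\tilde S$ if $CS-\tilde SC\in\mathcal O_k$. The operators
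$$F_1=C^{-*}\bar E^0=M_{\tilde f}C-C^{-*}M_f,\qquad F_2=M_{1/\tilde f}F_1M_{1/f}=CM_{1/f}-M_{1/\tilde f}C^{-*}$$
belong to $\mathcal O_0$. Direct expansion gives
$$\begin{aligned}CM_m-M_{\tilde m}C&=M_{1/\tilde f}(F_1M_m-C^{-*}\bar E^1),\\ CM_\rho-M_{\tilde\rho}C&=F_2PM_fP-M_{1/\tilde f}PF_1P,\\ CV-\tilde VC&=F_2[\Delta,M_f]-M_{1/\tilde f}[\Delta,F_1].\end{aligned}$$
Hence $M_m\sim_0M_{\tilde m}$, $M_\rho\sim_0M_{\tilde\rho}$ and $V\sim_2\tilde V$.

We also use Duhamel's formula
$$CM_{e^{ia}}-M_{e^{i\tilde a}}C=i\int_0^1M_{e^{i(1-r)\tilde a}}(CM_a-M_{\tilde a}C)M_{e^{ira}}\,dr .$$
Suppose that $\Psi$ and $\tilde\Psi$ are real vector-valued maps with bounded $C^t$ norms, whose components are related by $\sim_k$ with $k\le2d+1$. Since $\|e^{i\xi\cdot\Psi}\|_{C^t}\le c(1+|\xi|)^t$, the formula and the first rule give
$$(1+|\xi|)^{-(2t+1)}\big(CM_{e^{i\xi\cdot\Psi}}-M_{e^{i\xi\cdot\tilde\Psi}}C\big)\in\mathcal O_k\quad\text{uniformly in }\xi.\tag{S.4}$$

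Let $u$ be the separating function in (A3), and let $\tilde u$ be its counterpart in $\theta$. Then $M_{u_o}\sim_0M_{\tilde u_o}$. For $u=m$, this follows by conjugating with $P$. For $u=g$, we have $u_o=-\frac12\log\rho$. It then follows from (S.4) and Fourier inversion, since the logarithm agrees with a $C_c^\infty$ function on $[Q^{-2},Q^2]$.

Put $W=\frac12[\Delta,M_{m_e}]$ if $u=m$, and $W=\frac14(V+PVP)$ if $u=g$. In both cases $W\sim_2\tilde W$, and $[W,M_a]=M_{D_ua}$ by (S.1). With $F=CW-\tilde WC$ and $F_a=CM_a-M_{\tilde a}C$,
$$C[W,M_a]-[\tilde W,M_{\tilde a}]C=FM_a-M_{\tilde a}F+\tilde WF_a-F_aW .$$
By induction and the two rules, multiplication by $D_u^ju_o$ is related by $\sim_{j+1}$ to multiplication by $D_{\tilde u}^j\tilde u_o$, for $1\le j\le2d$. These functions have bounded $C^{s-2d}$ norms. So (S.4) holds for $\Psi=\Psi_u$ and $\tilde\Psi=\Psi_{\tilde u}$ with $k=2d+1$.

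**Step 3: passing to the coordinate functions.** For continuous $v$, define the seminorm
$$\mathsf d_L(v)=\max_{l,l'\le L}\|(CM_v-M_{Cv}C)_{ll'}\|.$$
Let $\tilde v$ be any continuous function and put $F=CM_v-M_{\tilde v}C$. Since $C1=1$, we have $F1=Cv-\tilde v$, so $CM_v-M_{Cv}C=F-M_{F1}C$. For $l,l'\le L$,
$$\|(M_{F1})_{ll'}\|\le\sum_{j\le2L}\|\Pi_jF1\|_\infty\le\sum_{j\le2L}N_j^{1/2}\|F_{j0}\|.$$
Therefore
$$\mathsf d_L(v)\le cL^{(d+1)/2}\max_{l,l'\le2L}\|F_{ll'}\|.$$

We apply this twice with $v=e^{i\xi\cdot\Psi}$. For $\tilde v=e^{i\xi\cdot\tilde\Psi}$, (S.4) bounds the maximum by $c\,\eta\,w_{2L}^2L^{2d+1}(1+|\xi|)^{2t+1}$. For $\tilde v=v$, we have $F=[C-\mathrm{Id},M_v]$, and the maximum is at most $2h_{2L}$. The geometric mean of the two bounds is
$$\mathsf d_L(e^{i\xi\cdot\Psi})\le c\,(\eta\,w_{2L}^2L^{3d+2}h_{2L})^{1/2}(1+|\xi|)^{t+1/2}.$$

Since $\Psi$ is a $C^{s-2d}$ embedding, each coordinate function can be written as $x_i=\Phi_i\circ\Psi$ with $\Phi_i\in C_c^{s-2d}(\mathbb R^{2d+1})$. As $s-2d=t+d+2$, the Cauchy–Schwarz inequality gives
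$$\int|\hat\Phi_i(\xi)|(1+|\xi|)^{t+1/2}d\xi<\infty.$$
Fourier inversion now yields
$$\varepsilon:=\max_i\mathsf d_L(x_i)\le c\,(\eta\,w_{2L}^2L^{3d+2}h_{2L})^{1/2}.\tag{S.5}$$

**Step 4: rigidity.** We show that $h_L\le cL\varepsilon$. Together with (S.5), this proves (S.3).

The polynomial
$$\sum_i(CM_{x_i}-M_{Cx_i}C)x_i=1-\sum_i(Cx_i)^2$$
has degree at most $2\le L$, so its norm is at most $c\varepsilon$. It is the quadratic form of $\mathrm{Id}-C_1C_1^*$. Since $C_1C_1^*$ and $C_1^*C_1$ have the same eigenvalues,
$$\|\tilde A_1^2-A_1^2\|=\|A_1(C_1^*C_1-\mathrm{Id})A_1\|\le c\varepsilon .$$
If $h$ is a unit eigenvector of $\tilde A_1-A_1$ with eigenvalue $\mu$, then
$$\langle h,(\tilde A_1^2-A_1^2)h\rangle=\mu\langle h,(\tilde A_1+A_1)h\rangle .$$
As $A_1$ is positive definite and $\tilde A_1$ is nonnegative definite, $|\mu|\le c\varepsilon$. Hence $\|C_1-\mathrm{Id}\|\le c\varepsilon$, and so $\|[C,M_{x_i}]_{ll'}\|\le c\varepsilon$ for $l,l'\le L$.

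Fix $1\le l\le L$ and put $X_i=(M_{x_i})_{l,l-1}$. On homogeneous harmonic polynomials of degree $l$, we have $X_i^*=\partial_i/(2l+d-1)$. Euler's identity gives
$$\sum_iX_iX_i^*=\mu_l\,\mathrm{Id},\qquad\mu_l=\frac l{2l+d-1}\ge\frac1{d+1}.$$
With $H=C-\mathrm{Id}$, it follows that
$$\mu_lH_l=\sum_iX_iH_{l-1}X_i^*+\sum_i[C,M_{x_i}]_{l,l-1}X_i^* .$$
The row operator $(X_1,\dots,X_{d+1})$ has norm $\mu_l^{1/2}$, so the first sum has norm at most $\mu_l\|H_{l-1}\|$. Thus $\|H_l\|\le\|H_{l-1}\|+c\varepsilon$. Since $H_0=0$, the claim follows. ∎

**Remark S.1.** The constant in (S.3) depends on the true model only through $Q$, $\|A_1^{-1}\|$, and the norm and support of $\Phi=(\Phi_i)$. Suppose that $\|u'\|_{C^s}$ is bounded and that $u'$ is close to $u$ in $C^{2d+1}$. Then $\psi=(\Phi/|\Phi|)\circ\Psi_{u'}$ is a diffeomorphism that is $C^1$-close to the identity, and its inverse is bounded in $C^{s-2d}$. The map $\psi^{-1}\circ(\Phi/|\Phi|)$, multiplied by a fixed cutoff, can serve as $\Phi$ for $u'$. Hence Theorems 2 and 3 are uniform over such neighborhoods, and over all errors and responses with given $c_1$ and bounded $\mathrm EY^2$.

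### S.4 Proof of Theorem 2

We have $\mathrm E\|(\hat J^j-J^j)_{ll'}\|_{\rm HS}^2\le n^{-1}\mathrm E(Y^{2j})N_lN_{l'}$ and $\sum_lN_l(1+l)^{-(d+1)}<\infty$. So $\|\hat J-J\|_*=O_p(n^{-1/2})$. Since the true triple lies in $\Theta$,
$$\delta:=\|J(\hat\theta)-J\|_*+n^{-1/2}=O_p(n^{-1/2}).$$
For $\theta=\hat\theta$, this gives
$$\|E^j_{ll'}\|\le\delta\,\|A_l^{-1}\|\,\|A_{l'}^{-1}\|\,\{(1+l)(1+l')\}^{(d+1)/2}.\tag{S.6}$$

Take $b=\beta+(d+1)/2$, $w_l=(1+l)^b$ and $\eta=c_1^2\delta$. Then $b<s-5d-4$, and Lemma S.1 applies with probability tending to one. Put $p=2b+3d+4=2\beta+4d+5$. By (S.3), the quantity $\bar h=\sup_{L\ge2}L^{-p}h_L$ is finite and satisfies $\bar h^2\le c\eta\bar h$. Hence $\bar h\le c\eta$, which is the required bound for $l\in I$.

If $l\notin I$, the bound on $E^0_{ll}$ gives $\|\hat A_lA_l^{-1}\|^2\le Q(Q+\eta w_l^2)$. Since $\eta w_l^2>1/(2Q)$, we obtain
$$\|\hat A_lA_l^{-1}-\mathrm{Id}\|\le c\eta w_l^2\le c\eta(1+l)^p.\qquad∎$$

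### S.5 Proof of Theorem 3

Put $e_l=\|\hat A_lA_l^{-1}-\mathrm{Id}\|$. We first show that
$$\max_{l\le T}e_l=o_p(T^{-d/2}),\qquad\max_{l\le T}e_l\,(1+l)^{(d+3)/2-s}=o_p(T^{-s}).\tag{S.7}$$

Under (S1), we have $n^{-1/2}\asymp T^{-s-\beta-d/2}$ and $p-s\le\beta-3$. By Theorem 2, the first maximum is $O_p(T^{-d/2-3})$. The second is $O_p(n^{-1/2}T^{\beta+(d-1)/2})=O_p(T^{-s-1/2})$.

Under (S2) or (S3), put $b=s-5d-17/4$, so that $2b-3d-4\ge s+1/2$. Choose an integer $k$ with $(1-2^{-k})(s+1/2)>s$, and take
$$w_l=\{1+\max(l-2^kT,0)\}^b,\qquad\eta=T^{-2b}.$$
For large $n$, the set $I$ contains $[0,2^kT]$ and is contained in $[0,(2^k+1)T]$. If $c_0$ is small enough, the right side of (S.6) is at most $\delta n^{1/4}$ on $I\times I$ for large $n$. So Lemma S.1 applies with probability tending to one, and it gives
$$h_L^2\le cT^{-s-1/2}h_{2L}\qquad\text{for }T\le L\le2^{k-1}T.$$
Iterating $k$ times from $h_{2^kT}\le c$ yields $h_T\le cT^{-(s+1/2)(1-2^{-k})}=o(T^{-s})$. This proves (S.7).

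For $j=0,1$, let $G_j=n^{-1}\sum_iY_i^jK(\cdot,Z_{i1})$, and define $\hat G_j$ in the same way with $\hat K$. Since $K(\cdot,z)=\sum_{l\le T}A_l^{-*}\Pi_l(z,\cdot)$, the component $\Pi_lG_j$ is unbiased for $\Pi_l(m^jf)$ when $l\le T$. In all three scenarios,
$$\mathrm E\|\Pi_l(G_j-m^jf)\|^2\le cn^{-1}N_l\|A_l^{-1}\|^2\le cT^{-2s-1}\qquad(l\le T).$$
Together with (2.1), this implies
$$\mathrm E\|G_j-m^jf\|^2\le cT^{-2s},\qquad\|G_j-m^jf\|_\infty=o_p(1),\qquad\mathrm E\|\Pi_lG_j\|\le c(1+l)^{-s}.\tag{S.8}$$

On the event $\max_{l\le T}e_l\le1/2$, we have $\Pi_l\hat G_j=(\hat A_lA_l^{-1})^{-*}\Pi_lG_j$. By (S.8), the sum $\sum_lN_l^{1/2}(1+l)^{s-(d+3)/2}\|\Pi_lG_j\|$ has bounded expectation. Hence (S.7) gives
$$\|\hat G_j-G_j\|_\infty\le2\sum_{l\le T}N_l^{1/2}e_l\|\Pi_lG_j\|=o_p(T^{-s}).\tag{S.9}$$

Finally, $\hat f=\hat G_0$, $\hat m=\hat G_1/\hat G_0$, $\hat f^\circ=G_0$ and $\hat m^\circ=G_1/G_0$. With probability tending to one, the numerators are uniformly bounded and the denominators exceed $1/(2Q)$ everywhere. Both assertions now follow from (S.8) and (S.9). ∎

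### S.6 Proof of Proposition 2

By Proposition 1, there is a positive polynomial density $f_0$ with $\log f_0$ separating. Let $L\asymp n^{1/(4\beta-d+1)}$ be an integer, and put
$$v=L^{-s}\operatorname{Re}(x_1+ix_2)^L\in\mathcal H_L,\qquad f_\pm=f_0\pm v.$$
Then $\|v\|_{C^s}\le c$ and $\|v\|_{C^{2d+1}}\to0$. Under $\nu$, the variable $x_1^2+x_2^2$ has the $\mathrm{Beta}(1,(d-1)/2)$ law. Hence $\|v\|^2\asymp L^{-2s-(d-1)/2}$.

Let $\alpha_0=1$ and $\alpha_l=\varepsilon(1+l)^{-\beta}$ for $l\ge1$. Let $\omega_l=1$ for $l<L/2$ and $\omega_l=-1$ otherwise. We pair $f_+$ with $A_l=\alpha_l\mathrm{Id}$, and $f_-$ with $A_l=\omega_l\alpha_l\mathrm{Id}$. Since $\beta>2d-1$, both operators arise from (2.3) for a small fixed $\varepsilon$. This gives (a) for large $n$.

The densities of $(Z_1,Z_2)$ are the kernels of $J^0_\pm$, and they are at least $1/4$. Moreover,
$$(J^0_+-J^0_-)_{ll'}=\alpha_l\alpha_{l'}\big\{(1-\omega_l\omega_{l'})(M_{f_0})_{ll'}+(1+\omega_l\omega_{l'})(M_v)_{ll'}\big\}.$$
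The first term vanishes unless $l$ and $l'$ are within $\deg f_0$ of $L/2$. The second vanishes unless $l,l'\ge L/2$, because $(M_v)_{ll'}=0$ when $l+l'<L$. The $\chi^2$ divergence for one observation is therefore at most
$$4\|J^0_+-J^0_-\|_{\rm HS}^2\le cL^{d-1-4\beta}+cL^{-2\beta}\sum_{l\ge L/2}\alpha_l^2N_l\|v\|_\infty^2\le cL^{d-1-4\beta}\le c/n .$$
Le Cam's two-point argument gives (b) with $\tau=\{2s+(d-1)/2\}/(4\beta-d+1)$.

With $y=\beta-s\ge2d$, the inequality $\tau<2s/(2s+2\beta+d)$ is equivalent to
$$\frac{d-1}{4s}(4s+2y+d)<2y-2d+1 .$$
This holds because the left side is at most $d-1+(2y+d)/8$. ∎

### S.7 Proof of Theorem 4

Put $v_n=T^{2\beta+d}$, so that $(v_n/n)^{1/2}\asymp T^{-s}$. The density of $Z_1$ lies between $1/Q$ and $Q$. By (S1) and (B1),
$$\mathrm E\,K(x,Z_1)^2\asymp\sum_{l\le T}\|A_l^{-1}\Pi_l(x,\cdot)\|^2\asymp v_n,\qquad\sup_z|K(x,z)|\le cT^{d/2}v_n^{1/2}.$$

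Let $\xi_i$ be $F_i(\vartheta_0)$ computed with $K$ in place of $\hat K$. Since $Y$ and $Z_1$ are independent given $X$, conditions (B2) and (B3) give
$$\mathrm E\xi_1^2\asymp v_n,\qquad\mathrm E\xi_1=o\big((v_n/n)^{1/2}\big),\qquad\mathrm E|\xi_1|^{2+\varsigma}\le cT^{d\varsigma/2}v_n^{1+\varsigma/2}.$$
For the density, any $\varsigma>0$ may be used. As $T^d=o(n)$, Lyapunov's condition holds. With $r_n^2=n\,\mathrm E\xi_1^2$, it follows that
$$r_n^{-1}\sum_i\xi_i\xrightarrow{d}N(0,1),\qquad r_n^{-2}\sum_i\xi_i^2\xrightarrow{p}1,\qquad r_n^{-1}\max_i|\xi_i|\xrightarrow{p}0.\tag{S.10}$$

By (S.9), $\sum_i\{F_i(\vartheta_0)-\xi_i\}=o_p(r_n)$. By (S.7),
$$\sup_z|\hat K(x,z)-K(x,z)|\le cT^{\beta+d}\max_{l\le T}e_l=o_p(v_n^{1/2})$$
with probability tending to one. Hence $\sum_i\{F_i(\vartheta_0)-\xi_i\}^2=o_p(r_n^2)$, and (S.10) holds with $F_i(\vartheta_0)$ in place of $\xi_i$.

The consistency of $\hat\vartheta$ gives $\sum_i\{F_i(\hat\vartheta)-F_i(\vartheta_0)\}^2=o_p(r_n^2)$. Also, $\hat\vartheta-\vartheta_0$ equals $n^{-1}\sum_iF_i(\vartheta_0)$, divided by $\hat f(x)$ in the regression case. The normal limit follows.

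If the $F_i(\vartheta_0)$ do not take both signs, then
$$\sum_iF_i(\vartheta_0)^2\le\max_i|F_i(\vartheta_0)|\cdot\Big|\sum_iF_i(\vartheta_0)\Big|.$$
By (S.10), this event has probability tending to zero. Thus $\Pr\{\mathrm{EL}(\vartheta_0)>0\}\to1$. Theorem 2.1 of [10], which allows estimated nuisance parameters, states that this property and the three limits (S.10) for the estimating functions imply $-2\log\mathrm{EL}(\vartheta_0)\xrightarrow{d}\chi^2(1)$. ∎

## References

1. Alexandrino, M. M. and Radeschi, M. (2015). Isometries between leaf spaces. *Geometriae Dedicata*, **174**, 193–201.
2. Arendt, W. (2002). Does diffusion determine the body? *Journal für die reine und angewandte Mathematik*, **550**, 97–123.
3. Atkinson, K. and Han, W. (2012). *Spherical Harmonics and Approximations on the Unit Sphere: An Introduction*. Springer.
4. Bendory, T., Edidin, D., Katz, J., Kreymer, S. and Sharon, N. (2026). Provable orbit recovery over SO(3) from the non-uniform second moment. arXiv:2602.20590.
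5. Capitao-Miniconi, J., Gassiat, E. and Lehéricy, L. (2024). Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014.
6. Comte, F. and Kappus, J. (2015). Density deconvolution from repeated measurements without symmetry assumption on the errors. *Journal of Multivariate Analysis*, **140**, 31–46.
7. Delaigle, A., Hall, P. and Meister, A. (2008). On deconvolution with repeated measurements. *Annals of Statistics*, **36**, 665–685.
8. Delattre, S., Hoffmann, M., Picard, D. and Vareschi, T. (2012). Blockwise SVD with error in the operator and application to blind deconvolution. arXiv:1204.2964.
9. Healy, D. M., Hendriks, H. and Kim, P. T. (1998). Spherical deconvolution. *Journal of Multivariate Analysis*, **67**, 1–22.
10. Hjort, N. L., McKeague, I. W. and Van Keilegom, I. (2009). Extending the scope of empirical likelihood. *Annals of Statistics*, **37**, 1079–1111.
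11. Hu, Y. and Schennach, S. M. (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica*, **76**, 195–216.
12. Jeon, J. M., Park, B. U. and Van Keilegom, I. (2022). Nonparametric regression on Lie groups with measurement errors. *Annals of Statistics*, **50**, 2973–3008.
13. Jeon, J. M. and Van Keilegom, I. (2023). Density estimation and regression analysis on $\mathbb S^d$ in the presence of measurement error. arXiv:2301.03000.
14. Kileel, J., Mickelin, O., Singer, A. and Xu, S. (2025). Two datasets are better than one: method of double moments for 3-D reconstruction in cryo-EM. arXiv:2511.07438.
15. Kim, P. T. and Koo, J.-Y. (2002). Optimal spherical deconvolution. *Journal of Multivariate Analysis*, **80**, 21–42.
16. Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific Journal of Mathematics*, **20**, 69–76.
17. Li, T. and Vuong, Q. (1998). Nonparametric estimation of the measurement error model using multiple indicators. *Journal of Multivariate Analysis*, **65**, 139–165.
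18. Prakasa Rao, B. L. S. (1968). On a characterization of probability distributions on locally compact abelian groups. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete*, **9**, 98–100.
19. Ragozin, D. L. (1971). Constructive polynomial approximation on spheres and projective spaces. *Transactions of the American Mathematical Society*, **162**, 157–170.
20. Schennach, S. M. (2004). Nonparametric regression in the presence of measurement error. *Econometric Theory*, **20**, 1046–1093.
21. Takens, F. (1981). Detecting strange attractors in turbulence. *Lecture Notes in Mathematics*, **898**, 366–381.
22. Vareschi, T. (2013). Application of second generation wavelets to blind spherical deconvolution. arXiv:1301.3289.
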